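# A short proof of the Brevig–Perfekt theorem on composition operators of maximal norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brevig and Perfekt proved that, among composition operators on the Hardy space of Dirichlet series whose symbols have prescribed mapping properties, those of maximal norm are exactly those given by inner functions. We prove this by applying Pythagoras' theorem and the triangle inequality to Horner's recursion. The proof needs no assumption on the boundary of the target domain, and it gives the underlying inequality with a sharp constant. We also give a self-contained proof of their companion theorem on affine symbols.

## 1. The theorem and its background

Write $\mathbb C_\theta=\{s:\operatorname{Re}s>\theta\}$. Let $\mathscr H^2$ be the space of Dirichlet series $f(s)=\sum b_nn^{-s}$ with $\|f\|^2=\sum|b_n|^2<\infty$. Its elements are analytic in $\mathbb C_{1/2}$, where point evaluations are bounded by the Cauchy–Schwarz inequality. Let $H^2$ be the space of power series $F(z)=\sum a_kz^k$ on the unit disc $\mathbb D$ with $\|F\|^2=\sum|a_k|^2<\infty$.

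For $\chi\in\mathbb T^\infty$, let $n\mapsto\chi(n)$ be the completely multiplicative function taking the value $\chi_j$ at the $j$th prime $p_j$. The generalized boundary function of $f$ is
$$f^*(\chi)=\sum b_n\chi(n)\in L^2(\mathbb T^\infty).$$
All integrals are over $\mathbb T^\infty$ with respect to Haar probability measure. By orthonormality, $\int|f^*|^2=\|f\|^2$ and $\int f^*=b_1=f(+\infty)$. We call $f$ *inner* if $|f^*|=1$ almost everywhere.

A *symbol* is a Dirichlet series $\varphi$ that converges uniformly in $\mathbb C_\varepsilon$ for every $\varepsilon>0$ and maps $\mathbb C_0$ into $\mathbb C_{1/2}$. We put $C_\varphi f=f\circ\varphi$.

We use two basic facts of the theory. Both are already needed to make sense of the theorem.

- **(A)** (Hedenmalm–Lindqvist–Seip [5].) Suppose that $g$ is analytic with $|g|\le1$ in $\mathbb C_0$, and is given by a convergent Dirichlet series in some half-plane. Then $g\in\mathscr H^2$ and $|g^*|\le 1$ a.e. Moreover, $gh\in\mathscr H^2$ and $(gh)^*=g^*h^*$ for every $h\in\mathscr H^2$.
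- **(B)** (Gordon–Hedenmalm [4].) For every symbol $\varphi$, the operator $C_\varphi$ is bounded on $\mathscr H^2$.

**Theorem 1.** *Let $\Theta$ be a conformal map of $\mathbb D$ onto a domain $\Omega\subseteq\mathbb C_{1/2}$, and let $\omega=\Theta(0)$. Let $\varphi$ be a symbol with $\varphi(\mathbb C_0)\subseteq\Omega$ and $\varphi(+\infty)=\omega$. Put*
$$\psi(s)=\Theta(2^{-s}),\qquad g=\Theta^{-1}\circ\varphi,\qquad \kappa=\int\frac{1-|g^*|}{1+|g^*|}\in[0,1].$$
*Then, for every $f\in\mathscr H^2$,*
$$\|C_\varphi f\|^2\le\kappa|f(\omega)|^2+(1-\kappa)\|C_\psi f\|^2\le\|C_\psi f\|^2.\tag{1}$$
*Furthermore, the following are equivalent.*

- (a) *$g$ is inner.*
- (b) *$\|C_\varphi f\|=\|C_\psi f\|$ for every $f\in\mathscr H^2$.*
- (c) *$\|C_\varphi\|=\|C_\psi\|$.*

### Previous work

Brevig and Perfekt [1, Theorem 21] proved the inequality $\|C_\varphi f\|\le\|C_\psi f\|$ and the equivalences when $\partial\Omega$ is a Jordan curve on the Riemann sphere. They obtained (1) with $\kappa$ replaced by
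$$C_\delta=\frac12\,\frac{1-\delta}{1+\delta}\,\operatorname{meas}\{|g^*|<\delta\},\qquad 0\le\delta\le1.$$
Theirs is the only proof I know of. Besides the theorems of Littlewood [6] and Nordgren [10] for the disc, it has four ingredients:

1. A boundary formula for $\|C_\varphi f\|$, proved with Carleson measures [1, Lemma 2].
2. A uniform estimate on the disc, proved with the Littlewood–Paley formula, the Nevanlinna counting function and Jensen's formula [1, Lemma 15].
3. A transfer of that estimate to $\mathbb T^\infty$, by slicing into circles and extending $\Theta$ to the boundary [1, Lemmas 19 and 20].
4. The strict bound $\|C_\psi\|^2>\zeta(2\operatorname{Re}\omega)$, proved by an asymptotic analysis of partial reproducing kernels [1, Lemma 10 and Theorem 11].

The corresponding theorems for the disc are due to Shapiro [12]. Matache [9, Theorem 4] gave another proof of the disc theorem for maps fixing the origin. His proof relies on the characterization of inner functions by essential norms [8, 12].

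### What is new

Lemma 2 below replaces ingredients 1–3, and it proves the needed forms of Littlewood's and Nordgren's theorems at the same time. A single test function replaces ingredient 4. The way these two estimates combine to give (c) ⇒ (a) is taken from [1].

The recursion in Lemma 2 comes from Littlewood's classical proof of his subordination principle (see [11, Section 1.3]). That proof discards a nonnegative term at each step. Matache [9] used the first such term in the case where the norm is attained. The new step is to keep all the terms and to bound their sum from below *pointwise*, using the same recursion again.

As by-products, the Jordan curve hypothesis disappears and the constant improves, since $\kappa\ge2C_\delta$ for every $\delta$. Section 2 contains the entire proof of Theorem 1. Section 3 shows that $\kappa$ is sharp, and Section 4 treats affine symbols.

## 2. Proof of Theorem 1

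**Lemma 2.** *Let $g:\mathbb C_0\to\mathbb D$ be as in* (A)*, with $g(+\infty)=0$, and define $\kappa$ as above. For every $F=\sum a_kz^k\in H^2$, the series $\sum a_kg^k$ converges to $F\circ g$ in $\mathscr H^2$, and*
$$\|F\circ g\|^2\le\|F\|^2-\kappa\sum_{k\ge1}|a_k|^2.\tag{2}$$
*If $g$ is inner, then $\|F\circ g\|=\|F\|$.*

*Proof.* First let $F$ be a polynomial of degree at most $N$. Put $u=g^*$ and evaluate $F(u)$ by Horner's recursion:
$$h_{N+1}=0,\qquad h_k=a_k+uh_{k+1}\quad(0\le k\le N).$$
Thus $h_0=F(u)=(F\circ g)^*$. Let $S=\sum_{k=1}^N|h_k|^2$.

For $j\ge1$ the Dirichlet series $g^j$ has no constant term, so $\int u^j=0$. Hence $uh_{k+1}$ is orthogonal to the constants, and
$$\int|h_k|^2=|a_k|^2+\int|u|^2|h_{k+1}|^2.$$
Summing over $0\le k\le N$ gives
$$\|F\|^2-\|F\circ g\|^2=\int(1-|u|^2)\,S.\tag{3}$$
The right side vanishes if $g$ is inner.

The recursion also says that
$$(a_1,\dots,a_N)=(h_1,\dots,h_N)-u\,(h_2,\dots,h_N,0).$$
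By the triangle inequality in $\mathbb C^N$, we therefore have pointwise
$$\sum_{k\ge1}|a_k|^2\le(1+|u|)^2\,S.$$
Inserting this lower bound for $S$ into (3) gives (2).

For general $F$, the polynomial case shows that the partial sums of $\sum a_kg^k$ form a Cauchy sequence in $\mathscr H^2$. They converge pointwise to $F\circ g$, hence also in norm. Both assertions pass to the limit. ∎

*Proof of Theorem 1.* Write $\varphi(s)=\omega+\sum_{n\ge2}c_nn^{-s}$. For large $\operatorname{Re}s$, the sum $\sum_{n\ge2}|c_nn^{-s}|$ is smaller than the radius of convergence of the Taylor series of $\Theta^{-1}$ at $\omega$. Substitution then expresses $g$ as an absolutely convergent Dirichlet series without constant term. So Lemma 2 applies to $g$.

Given $f\in\mathscr H^2$, put $F=f\circ\Theta=\sum a_kz^k$. Then
$$a_0=f(\omega),\qquad C_\varphi f=F\circ g,\qquad C_\psi f(s)=\sum_{k\ge0} a_k2^{-ks}.$$
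In particular $\|F\|=\|C_\psi f\|$, which is finite by (B). Lemma 2 now gives both (1) and (a) ⇒ (b). The implication (b) ⇒ (c) is trivial.

For (c) ⇒ (a), let $K(s)=\zeta(s+\overline\omega)$, so that $f(\omega)=\langle f,K\rangle$. Put $Z=K(\omega)=\|K\|^2$. The function $K\circ\Theta$ is not constant, and its constant term is $Z$. Therefore
$$\|C_\psi K\|^2=\|K\circ\Theta\|^2>Z^2=Z\|K\|^2,$$
so $\|C_\psi\|^2>Z$. If $g$ is not inner, then $\kappa>0$. Since $|f(\omega)|^2\le Z\|f\|^2$, inequality (1) yields
$$\|C_\varphi\|^2\le\kappa Z+(1-\kappa)\|C_\psi\|^2<\|C_\psi\|^2.\qquad∎$$

**Remark.** With $\mathbb T$ in place of $\mathbb T^\infty$, the same argument proves Shapiro's norm characterizations of inner self-maps $\phi$ of $\mathbb D$. If $\phi(0)=0$, Lemma 2 shows that $C_\phi$ has norm $1$ on $\{F\in H^2:F(0)=0\}$ exactly when $\phi$ is inner. If $\phi(0)=w\ne0$, take an automorphism $\Theta$ of $\mathbb D$ with $\Theta(0)=w$ and the nonconstant kernel $K(z)=(1-\overline wz)^{-1}$. This shows that $\|C_\phi\|=\|C_\Theta\|$ exactly when $\phi$ is inner.

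## 3. The constant is sharp

**Proposition 3.** *Every number in $(0,1)$ occurs as $\kappa$ for some pair $\Theta,\varphi$ for which the first inequality in* (1) *holds with no larger constant in place of $\kappa$.*

*Proof.* We use conformal maps onto slit discs. For $0<t<1$, define, with the principal square root,
$$R(z)=\Big(t^2+(1-t^2)\Big(\frac{1+z}{1-z}\Big)^2\Big)^{1/2},\qquad G=\frac{R-1}{R+1}.$$
Then $\operatorname{Re}R>0$ in $\mathbb D$ and $R(0)=1$. So $G$ maps $\mathbb D$ into itself and $G(0)=0$.

At $z=e^{i\theta}\ne1$ we have $R^2=t^2-(1-t^2)\cot^2(\theta/2)$. Hence $R$ is either purely imaginary or in $(0,t]$. Correspondingly, either $|G|=1$ or $G\in(-1,0)$. In both cases $(1-|G|)/(1+|G|)=\operatorname{Re}R$.

Let $g(s)=G(2^{-s})$, so that $u=g^*=G(\chi_1)$. Then $\kappa$ is the mean of $\operatorname{Re}R$ on the circle. By dominated convergence it is continuous in $t$, with limits $0$ and $1$ at the endpoints. So it takes every value in $(0,1)$.

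Take $F(z)=(1-\rho z)^{-1}$ with $0<\rho<1$. The derivation of (3) applies with $h_k=\rho^k/(1-\rho u)$ for all $k\ge0$, since all the sums converge uniformly. As $u=-|u|$ wherever $|u|<1$, it gives
$$\frac{\|F\|^2-\|F\circ g\|^2}{\sum_{k\ge1}|a_k|^2}=\int\frac{1-|u|^2}{|1-\rho u|^2}=\int\frac{1-|u|^2}{(1+\rho|u|)^2}\longrightarrow\kappa\qquad(\rho\to1).$$
Thus $\kappa$ is optimal in (2) for this $g$.

Finally, let $\Theta(z)=2+z/2$ and $\varphi=\Theta\circ g$. The functions $f\circ\Theta$ with $f\in\mathscr H^2$ include all polynomials in $v=2^{-z/2}$. On $\overline{\mathbb D}$ we have $|v-1|\le\sqrt2-1$, so the logarithmic series expresses $z$ as a uniform limit of such polynomials. The functions $f\circ\Theta$ are therefore dense in $H^2$. A larger constant in (1) would thus give a larger constant in (2), which is impossible. ∎

## 4. Affine symbols

For completeness we prove the other subordination principle of Brevig and Perfekt [1, Theorem 5]. The outline is theirs. The difference is that dominated convergence replaces their appeal to the compactness theorem of Finet, Queffélec and Volberg [3]. A similar observation is used for a related limiting operator in [2].

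Fix $\omega$ and $r$ with $\operatorname{Re}\omega-\frac12\ge r>0$. Let $\Delta_d$ be the simplex of vectors $\mathbf c\in[0,\infty)^d$ with $\sum c_j=r$, and put
$$\varphi_{\mathbf c}(s)=\omega+\sum_{j=1}^dc_jp_j^{-s},\qquad \psi(s)=\omega+r2^{-s}.$$
For finite $d$, the majorization $\mathbf b\prec\mathbf c$ means that $\mathbf b$ is a convex combination of permutations of $\mathbf c$. This is classically equivalent to the definition by partial sums of decreasing rearrangements [7, Chapter 2].

**Theorem 4** (Brevig–Perfekt). *For $d\le\infty$, $\mathbf c\in\Delta_d$ and $C=r^{-2}\sum c_j^2$,*
$$\|C_{\varphi_{\mathbf c}}f\|^2\le(1-C)|f(\omega)|^2+C\|C_\psi f\|^2,\qquad f\in\mathscr H^2.\tag{4}$$
*If $d<\infty$ and $\mathbf b\prec\mathbf c$, then $\|C_{\varphi_{\mathbf b}}f\|\le\|C_{\varphi_{\mathbf c}}f\|$ for every $f\in\mathscr H^2$, and the following are equivalent.*

- (a) *$\mathbf b$ is a permutation of $\mathbf c$.*
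- (b) *$\|C_{\varphi_{\mathbf b}}f\|=\|C_{\varphi_{\mathbf c}}f\|$ for every $f\in\mathscr H^2$.*
- (c) *$\|C_{\varphi_{\mathbf b}}\|=\|C_{\varphi_{\mathbf c}}\|$.*

*Proof.* Write $f(\omega+rz)=\sum a_kz^k$, so that $\sum|a_k|^2=\|C_\psi f\|^2$. Put $g_{\mathbf c}=(\varphi_{\mathbf c}-\omega)/r$. The powers of $g_{\mathbf c}^*=r^{-1}\sum c_j\chi_j$ are homogeneous of different degrees, so they are orthogonal. By the norm convergence in Lemma 2,
$$\|C_{\varphi_{\mathbf c}}f\|^2=|a_0|^2+\sum_{k\ge1}m_k(\mathbf c)|a_k|^2,\qquad m_k(\mathbf c)=\int|g^*_{\mathbf c}|^{2k}.\tag{5}$$
Since $|g_{\mathbf c}^*|\le1$, the moments $m_k(\mathbf c)$ are nonincreasing in $k$. As $m_1(\mathbf c)=C$, this proves (4).

Now let $d<\infty$ and $k\ge1$. The function $m_k$ is symmetric. It is also strictly convex, because $|z|^{2k}$ is strictly convex and $\mathbf c\mapsto g^*_{\mathbf c}$ is linear and injective. Hence $\mathbf b\prec\mathbf c$ implies $m_k(\mathbf b)\le m_k(\mathbf c)$, with equality exactly when (a) holds. By (5), this gives the asserted inequality and (a) ⇒ (b) ⇒ (c).

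Suppose that (a) fails. Then $\mathbf b$ is not a vertex of $\Delta_d$, so it has at least two positive entries. Thus $|g^*_{\mathbf b}|<1$ a.e., and $m_N(\mathbf b)\to0$ by dominated convergence. The finite rank operator $f\mapsto\sum_{k<N}a_kg_{\mathbf b}^k$ differs from $C_{\varphi_{\mathbf b}}$ by at most $m_N(\mathbf b)^{1/2}\|C_\psi\|$ in norm. So $C_{\varphi_{\mathbf b}}$ is compact and attains its norm at a unit vector $f$.

This $f$ is not constant. Indeed, constants are fixed by $C_{\varphi_{\mathbf b}}$, whereas (5) applied to $K(s)=\zeta(s+\overline\omega)$ gives $\|C_{\varphi_{\mathbf b}}\|^2\ge\zeta(2\operatorname{Re}\omega)>1$. Hence $a_k\ne0$ for some $k\ge1$, and (5) yields
$$\|C_{\varphi_{\mathbf b}}\|=\|C_{\varphi_{\mathbf b}}f\|<\|C_{\varphi_{\mathbf c}}f\|\le\|C_{\varphi_{\mathbf c}}\|.\qquad∎$$
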